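# Octavian matrices and the hyperbolic Weyl groups of ranks 8, 9 and 10

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a closed, non-recursive description of the even Weyl group of $E_{10}$ by $(2\times2)$ matrices over the octavians, solving a problem of Feingold, Kleinschmidt and Nicolai. Its elements correspond, up to the sign of $S$, to the pairs $(S,\gamma)$ in which $S$ is any octavian matrix with $\det(SS^\dagger)=1$ and $\gamma$ lies in a coset of $G_2(2)$ determined explicitly by $S$. The ten other hyperbolic Weyl groups of rank at least 8 are obtained from congruences and quadratic equations for $S$ alone, together with one Fricke involution. We also prove that the coset must vary with $S$, and that no placement of parentheses in $S\gamma(X)S^\dagger$ can describe the group. The obstruction to the latter is topological and lies at the prime 7.

## 1 Introduction

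Feingold and Frenkel [7] identified the Weyl group of the rank 3 hyperbolic Kac–Moody algebra $A_1^{++}$ with $PGL_2(\mathbb Z)$. Feingold, Kleinschmidt and Nicolai [8] carried this over to the over-extended algebras $\mathfrak g^{++}$ of ranks 4 and 6. There the even Weyl groups $W^+$ are modular groups of complex or quaternionic matrices $S$, acting on Hermitian matrices by $X\mapsto SXS^\dagger$. In rank 10 they obtained $W^+(E_{10})\cong PSL_2(\mathsf O)$, where $\mathsf O$ is the ring of octavians, but with the right side *defined* by nested products of generators. They posed the problem of describing this group directly by octavian matrices and the automorphism group $G_2(2)$ of $\mathsf O$. The same gap remained for $D_8^{++}$ and $B_8^{++}$.

The closest later work is that of Kleinschmidt, Nicolai and Palmkvist [14]. They realized the finite group $W^+(E_8)$ by unit octavians and $G_2(2)$, and described $W^+(E_{10})$ by cosets of its affine subgroup. Their coset representatives come from the Euclidean algorithm and are still nested products of unbounded length. Feingold and Vallières [9] treated the simply laced cases with Vahlen matrices, whose entries lie in a Clifford algebra instead of the octonions. Over the real numbers, Hitchin [11] showed that the octonionic matrices of determinant one form a homogeneous space $Spin(9,1)/G_2$.

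In this paper we combine Hitchin's point of view with the arithmetic of $\mathsf O$. To each octonionic matrix $S$ with $\det(SS^\dagger)=1$ we attach a Lorentz transformation $X\mapsto S\star X$, given by the closed formula (3.7). If $S$ is integral we also attach to it an order $\mathsf O_S$, given by (4.1). Our main result, Theorem 1, is
$$
W^+(E_{10})=\big\{X\mapsto S\star\gamma(X)\ \big|\ S\in M_2(\mathsf O),\ \det(SS^\dagger)=1,\ \gamma\in G_2,\ \gamma(\mathsf O)=\mathsf O_S\big\}.\tag{1.1}
$$
Every such $S$ occurs, with exactly $12\,096$ choices of $\gamma$. The only redundancy is $S\sim-S$.

Table 1 summarizes the resulting descriptions. The group $\Gamma_0(2)$ consists of the elements for which the lower left entry of $S$ lies in $2\mathsf O$, and $\Gamma_0(2)\rtimes2$ is its extension by the Fricke involution. The last column uses the real matrices
$$
P_n=\begin{bmatrix}1&0\\0&-n\end{bmatrix},\qquad K=\begin{bmatrix}1&1\\1&0\end{bmatrix},\qquad K'=\begin{bmatrix}0&1\\1&1\end{bmatrix}.
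$$

| Rank | $\mathfrak g$ | $W^+(\mathfrak g^{++})$ is the subgroup of | with $SHS^\dagger=H$ for $H=$ |
|---|---|---|---|
| 10 | $E_8$ | $PSL_2(\mathsf O)$ | (no condition) |
| 10 | $D_8$ | $\Gamma_0(2)$ | (no condition) |
| 10 | $B_8$ | $\Gamma_0(2)\rtimes 2$ | (no condition) |
| 9 | $E_7$ | $PSL_2(\mathsf O)$ | $P_1$ |
| 9 | $D_7$ | $PSL_2(\mathsf O)$ | $P_2$ |
| 9 | $A_7$ | $PSL_2(\mathsf O)$ | $P_4$ |
| 9 | $B_7$ | $\Gamma_0(2)\rtimes 2$ | $P_2$ |
| 8 | $E_6$ | $PSL_2(\mathsf O)$ | $P_1,\ K$ |
| 8 | $D_6$ | $PSL_2(\mathsf O)$ | $P_2,\ K$ |
| 8 | $A_6$ | $PSL_2(\mathsf O)$ | $P_2,\ K'$ |
| 8 | $B_6$ | $\Gamma_0(2)\rtimes 2$ | $P_2,\ K$ |

*Table 1. Even Weyl groups as octavian modular groups. By [12, §6.9], the eleven groups $W(\mathfrak g^{++})$ are all the hyperbolic Coxeter groups of rank at least 8.*

Two rows have further antecedents. Brown, Ganguli, Ganor and Helfgott [4, Lemma E.1] described $W(D_8^{++})$ as the stabilizer in $W(E_{10})$ of a lattice vector modulo 2. Our contribution there is the matrix form of this condition. In rank 9, an octavian reflection group acting on hyperbolic 8-space was constructed by Allcock [1].

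Formula (1.1) differs in two ways from the expression $S\gamma(X)S^\dagger$ considered in [8, §6.4], which its authors expected to be insufficient. The automorphism $\gamma$ ranges over a coset that depends on $S$, and $S\star X$ is only piecewise rational in $S$. We prove that neither a fixed finite set of automorphisms nor a finite list of polynomial formulas can replace these features.

Section 2 fixes notation and states the results that we quote. Section 3 constructs the action of octonionic matrices. Rank 10 is treated in Section 4, ranks 8 and 9 in Section 5, and the obstructions in Section 6.

## 2 Octavians and hyperbolic root lattices

### 2.1 Octonions and octavians

On the octonions $\mathbb O$ we put $N(x)=x\bar x$ and $(x,y)=x\bar y+y\bar x$. The following facts are standard, see [6].

Any two octonions generate an associative subalgebra, and $(xy,z)=(x,z\bar y)=(y,\bar xz)$. If $(xe)y=x(ey)$ for all $x,y$, then $e$ is real. The group $G_2=\mathrm{Aut}(\mathbb O)$ is connected of dimension 14, and it preserves the norm and the conjugation. If $\mathbb H$ is a quaternion subalgebra and $\ell\perp\mathbb H$ has norm 1, then $\mathbb O=\mathbb H\oplus\mathbb H\ell$, with
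$$
(x+y\ell)(x'+y'\ell)=(xx'-\bar y'y)+(y'x+y\bar x')\ell .\tag{2.1}
$$

The octavians $\mathsf O$ form a maximal order. As a lattice, $\mathsf O$ is the $E_8$ root lattice, and its 240 units are the roots. For every $x\in\mathbb O$ there is $y\in\mathsf O$ with $N(x-y)\le\frac12$. The stabilizer of $\mathsf O$ in $G_2$ is $G_2(2)$, of order $12\,096$. As noted in [8],
$$
|W(E_8)|=696\,729\,600=240^2\cdot12\,096 .\tag{2.2}
$$

### 2.2 Root lattices

Let $H_2(\mathbb O)$ be the space of Hermitian matrices, which we abbreviate as
$$
X=\begin{bmatrix}x^+&z\\ \bar z&x^-\end{bmatrix}=[x^+,z,x^-].
$$
It carries the Lorentzian form
$$
\big([x^+,z,x^-],[y^+,z',y^-]\big)=-x^+y^--x^-y^++(z,z'),
$$
for which $(X,X)=-2\det X$. Put $E_1=[1,0,0]$ and $E_2=[0,0,1]$.

The even unimodular lattice $\Lambda=\{X\mid x^\pm\in\mathbb Z,\ z\in\mathsf O\}$ is the root lattice of $E_{10}=E_8^{++}$. As in [8], the simple roots are
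$$
\alpha_{-1}=[1,0,-1],\qquad\alpha_0=[-1,-\theta,0],\qquad\alpha_i=[0,a_i,0]\quad(1\le i\le8),
$$
where the units $a_i$ are simple roots of $E_8$ and $\theta$ is the highest root. The nodes $-1,0,\dots,7$ form a chain, and node 8 is attached to node 5. The simple reflections are denoted by $w_I$.

### 2.3 Lattice symmetries

For a Lorentzian lattice $L$, let $O^\uparrow(L)$ be the group of its isometries that preserve the forward light cone. We quote three results.

**(K)** [13, Corollary 5.10]. If $Q$ is the root lattice of a symmetric hyperbolic Cartan matrix, then $O^\uparrow(Q)$ is the semi-direct product of the Weyl group and the group of diagram automorphisms.

**(N1)** [16, §1.6]. Let $L$ be a primitive non-degenerate sublattice of an even unimodular lattice. Then the discriminant groups of $L$ and $L^\perp$ are canonically isomorphic, with opposite quadratic forms. In particular, an isometry of the unimodular lattice that fixes $L$ pointwise acts trivially on the discriminant group of $L^\perp$.

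**(N2)** [16, Corollary 1.13.3]. An even indefinite lattice of rank $r\ge3$ whose discriminant group has at most $r-2$ generators is determined by its signature and discriminant form.

By (K), $W(E_{10})=O^\uparrow(\Lambda)$. For $n=6,7,8$, the only non-trivial diagram automorphism of $D_n^{++}$ exchanges two orthogonal simple roots $\mu,\nu$ and fixes the others. It is the reflection in $\frac12(\nu-\mu)$. Replacing $\nu$ by this vector gives the simple roots of $B_n^{++}$. Hence
$$
W(B_n^{++})=W(D_n^{++})\rtimes2=O^\uparrow\big(Q(D_n^{++})\big).\tag{2.3}
$$
In all cases $W^+$ is the subgroup of elements of determinant one.

## 3 Octonionic matrices

### 3.1 The determinant

We write columns in $\mathbb O^2$ as pairs. A column $u=(p,q)$ gives the null vector $uu^\dagger=[N(p),p\bar q,N(q)]$. For a matrix $S=\begin{bmatrix}a&b\\c&d\end{bmatrix}$ with columns $u,v$ we have $SS^\dagger=uu^\dagger+vv^\dagger$, and therefore
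$$
\Delta(S):=\det(SS^\dagger)=-(uu^\dagger,vv^\dagger)=N(a)N(d)+N(b)N(c)-(a\bar c,b\bar d).\tag{3.1}
$$
Let $\mathcal S(\mathbb O)$ be the set of matrices with $\Delta(S)=1$, and let $\mathcal S(\mathsf O)$ be the subset with octavian entries.

An $\mathbb R$-linear bijection $g$ of $\mathbb O^2$ acts on matrices column by column. We define
$$
G=\{g\mid\Delta(gS)=\Delta(S)\text{ for all }S\},
$$
and call $S(g)=g\mathbb 1\in\mathcal S(\mathbb O)$ the *matrix* of $g\in G$.

**Lemma 1.** *A linear bijection $g$ lies in $G$ if and only if there is an isometry $\rho(g)$ of $H_2(\mathbb O)$ with $\rho(g)(uu^\dagger)=(gu)(gu)^\dagger$ for all $u$. The map $\rho$ is a continuous homomorphism, and*
$$
\rho(g)X=S(g)\,X\,S(g)^\dagger\qquad\text{for real symmetric }X.\tag{3.2}
$$

**Proof:** The matrices $uu^\dagger$ with $u=(1,0)$, $(0,1)$ and $(z,1)$ span $H_2(\mathbb O)$. Let $g\in G$ and suppose that $\sum\lambda_iu_iu_i^\dagger=0$. By (3.1), the vector $\sum\lambda_i(gu_i)(gu_i)^\dagger$ is orthogonal to every $(gv)(gv)^\dagger$, so it vanishes. Thus $\rho(g)$ is a well defined linear map, and it is an isometry by (3.1). The converse also follows from (3.1). Multiplicativity and continuity are clear on the spanning set. Finally, $gu=S(g)u$ for $u\in\mathbb R^2$, which gives (3.2). $\square$

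An automorphism $\gamma\in G_2$ acts on both components of $\mathbb O^2$. It lies in $G$, with $\rho(\gamma)X=\gamma(X):=[x^+,\gamma(z),x^-]$.

**Lemma 2.** *The elements of $G$ with matrix $\mathbb 1$ are those of $G_2$. The kernel of $\rho$ is $\{\pm1\}$.*

**Proof:** If $S(g)=\mathbb 1$ or $\rho(g)=1$, then $\rho(g)$ fixes $E_1$ and $E_2$. It therefore acts on the entry $z$ by an isometry $C$, and $g(p,q)=(Ap,Bq)$ with
$$
A(p)\,\overline{B(q)}=C(p\bar q).
$$
Suppose first that $A(1)=B(1)=1$. Setting $q=1$ gives $A=C$, and setting $p=1$ gives $\overline{B(q)}=C(\bar q)$. So $C$ is an automorphism and $A=B=C$.

Suppose next that $C=1$, and put $e=A(1)$. The same substitutions give $\overline{B(q)}=e^{-1}\bar q$ and $A(p)=pe$. With $\bar q=er$ we get $(pe)r=p(er)$ for all $p,r$. Hence $e$ is real. Since $N(e)=1$, we have $g=\pm1$. $\square$

### 3.2 Triangular and diagonal matrices

For $y\in\mathbb O$ put $T_y(p,q)=(p+yq,q)$ and $T'_y(p,q)=(p,q+yp)$. Expanding $(gu)(gu)^\dagger$ gives
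$$
\begin{aligned}
\rho(T_y)X&=[\,x^++(z,y)+N(y)x^-,\ z+x^-y,\ x^-\,],\\
\rho(T'_y)X&=[\,x^+,\ z+x^+\bar y,\ x^-+(z,\bar y)+N(y)x^+\,].
\end{aligned}\tag{3.3}
$$
These maps preserve $\det X$, so $T_y,T'_y\in G$. The two families (3.3) are opposite maximal unipotent subgroups of the connected Lorentz group $SO^\uparrow(9,1)$, and so they generate it. We also use $J=T_{-1}T'_1T_{-1}$, which sends $(p,q)$ to $(-q,p)$.

Now let $a,\delta\in\mathbb O$ satisfy $N(a)N(\delta)=1$. We choose a quaternion subalgebra $\mathbb H$ containing both. If they do not commute, $\mathbb H$ is the algebra they generate. Otherwise we adjoin the standard imaginary units in order until dimension four is reached. Write $z=z_\parallel+z_\perp$ with $z_\parallel\in\mathbb H$ and $z_\perp\perp\mathbb H$, and put
$$
D_{a,\delta}(p,q)=\big(ap_\parallel+\delta^{-1}p_\perp,\ \delta q_\parallel+a^{-1}q_\perp\big).\tag{3.4}
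$$

**Lemma 3.** *The map $D_{a,\delta}$ lies in $G$ and has matrix $\mathrm{diag}(a,\delta)$. Moreover,*
$$
\rho(D_{a,\delta})X=[\,N(a)x^+,\ az_\parallel\bar\delta+z_\perp,\ N(\delta)x^-\,].
$$

**Proof:** The displayed map preserves $\det X$, so by Lemma 1 we need only check the formula on $uu^\dagger$. The diagonal entries are clear. Write $p=x+y\ell$ and $q=x'+y'\ell$. By (2.1),
$$
p\bar q=(x\bar x'+\bar y'y)+(yx'-y'x)\ell .
$$
The off-diagonal entry after the transformation is
$$
\big(ax+(y\delta^{-1})\ell\big)\big(\bar x'\bar\delta-(y'a^{-1})\ell\big)=\big(ax\bar x'\bar\delta+\bar a^{-1}\bar y'y\,\delta^{-1}\big)+(yx'-y'x)\ell .
$$
Since $N(a)N(\delta)=1$, the first bracket on the right equals $a(x\bar x'+\bar y'y)\bar\delta$. $\square$

### 3.3 The action of a general matrix

Let $S\in\mathcal S(\mathbb O)$ have $a\ne0$. Define
$$
s=ca^{-1},\qquad\delta=d-sb,\qquad t=b\delta^{-1}.\tag{3.5}
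$$
We have $T'_{-s}S=\begin{bmatrix}a&b\\0&\delta\end{bmatrix}$, so $N(a)N(\delta)=\Delta(S)=1$. In particular $t$ is defined. We put
$$
\sigma(S)=T'_s\,T_t\,D_{a,\delta}\in G,\tag{3.6}
$$
and $S\star X=\rho(\sigma(S))X$. Explicitly,
$$
S\star X=\begin{bmatrix}1&0\\s&1\end{bmatrix}\left(\begin{bmatrix}1&t\\0&1\end{bmatrix}\begin{bmatrix}N(a)x^+&\zeta\\ \bar\zeta&N(\delta)x^-\end{bmatrix}\begin{bmatrix}1&0\\ \bar t&1\end{bmatrix}\right)\begin{bmatrix}1&\bar s\\0&1\end{bmatrix},\qquad\zeta=az_\parallel\bar\delta+z_\perp .\tag{3.7}
$$
Each of the two conjugations involves only two octonions and is unambiguous. If all entries of $S$ and $X$ lie in $\mathbb H$, then (3.7) is $SXS^\dagger$.

If $a=0$, then $c\neq0$, and we put $\sigma(S)=J^{-1}\sigma(JS)$ and again $S\star X=\rho(\sigma(S))X$. In both cases $\sigma(S)$ has matrix $S$, and $\sigma(-S)=-\sigma(S)$.

The next statement is an explicit form of Hitchin's result [11].

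**Proposition 1.** *Every $g\in G$ is uniquely of the form $\sigma(S)\gamma$ with $S\in\mathcal S(\mathbb O)$ and $\gamma\in G_2$. The spaces $G$ and $\mathcal S(\mathbb O)$ are connected, and $\rho(G)=SO^\uparrow(9,1)$.*

**Proof:** Necessarily $S=S(g)$, and then $\sigma(S)^{-1}g\in G_2$ by Lemma 2. Each of $T_y$, $T'_y$ and $\gamma$ can be joined to the identity in $G$. So can $D_{a,\delta}$, by moving $(a,\delta)$ to $(1,1)$ with $\mathbb H$ fixed. Hence $G$ is connected, and so is its orbit $\mathcal S(\mathbb O)$. The connected group $\rho(G)$ contains the generators (3.3) of $SO^\uparrow(9,1)$, so the two groups agree. $\square$

Every element of $SO^\uparrow(9,1)$ thus has a matrix, defined up to sign.

## 4 Weyl groups of rank 10

### 4.1 Even Weyl group $W^+(E_8^{++})$

Define $SL_2(\mathsf O)=\{g\in G\mid g\mathsf O^2=\mathsf O^2\}$. This is the group of additive automorphisms of $\mathsf O^2$ that preserve the determinant $\Delta$. Put $PSL_2(\mathsf O)=SL_2(\mathsf O)/\{\pm1\}$. We first check that this agrees with the recursive definition in [8].

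**Lemma 4.** $SL_2(\mathsf O)=\rho^{-1}\big(W^+(E_{10})\big)$.

**Proof:** The lattice $\Lambda$ is spanned by the matrices $uu^\dagger$ with $u\in\mathsf O^2$. So if $g\in SL_2(\mathsf O)$, then $\rho(g)$ preserves $\Lambda$. By Proposition 1 and (K), it lies in $W^+(E_{10})$.

Conversely, (3.3) gives
$$
w_{-1}w_0=\rho\big(T_\theta T'_{-\bar\theta}\big),\qquad w_{-1}w_i=\rho\big(T_{-a_i}T'_{\bar a_i}T_{-a_i}\big)\quad(1\le i\le8).
$$
These elements generate $W^+(E_{10})$. All factors on the right preserve $\mathsf O^2$, and so does the kernel of $\rho$. $\square$

**Proposition 2.** *Every $S\in\mathcal S(\mathsf O)$ is the matrix of an element of $SL_2(\mathsf O)$.*

**Proof:** We move $S$ to $\mathbb 1$ by elements of $SL_2(\mathsf O)$. If $c\ne0$, choose $y\in\mathsf O$ with $N(ac^{-1}-y)\le\frac12$. Applying $JT_{-y}$ replaces $c$ by $a-yc=(ac^{-1}-y)c$, which has smaller norm. We may therefore assume that $c=0$. Then $N(a)N(d)=\Delta(S)=1$, so $a$ and $d$ are units. Applying $T_{-bd^{-1}}$ gives $\mathrm{diag}(a,d)$.

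It remains to realize the $240^2$ diagonal matrices with unit entries. By Lemmas 2 and 4, $\rho^{-1}(W^+(E_8))$ is a subgroup of $SL_2(\mathsf O)$ of order $|W(E_8)|$. Its image under $\rho$ fixes $E_1$ and $E_2$, so by (3.2) the matrices of its elements are diagonal with unit entries. By Lemma 2, at most $|G_2(2)|$ of its elements share one matrix. By (2.2), all $240^2$ matrices occur. $\square$

The last paragraph is a counting version of the description of $W^+(E_8)$ in [14].

For $S\in\mathcal S(\mathsf O)$ we now define $\mathsf O_S=\{p\in\mathbb O\mid\sigma(S)(p,0)\in\mathsf O^2\}$. For $a\ne0$ this reads
$$
\mathsf O_S=\big\{p\ \big|\ A(p)\in\mathsf O\ \text{ and }\ (ca^{-1})A(p)\in\mathsf O\big\},\qquad A(p)=ap_\parallel+\delta^{-1}p_\perp .\tag{4.1}
$$
For $a=0$ we have $\mathsf O_S=\mathsf O_{JS}$.

**Theorem 1.** *For $S\in\mathcal S(\mathsf O)$ let $\mathcal A_S=\{\gamma\in G_2\mid\gamma(\mathsf O)=\mathsf O_S\}$.*

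1. *The lattice $\mathsf O_S$ is a subring of $\mathbb O$ isomorphic to $\mathsf O$, and $\mathcal A_S$ is a left coset of $G_2(2)$.*
2. *The group $W^+(E_{10})\cong PSL_2(\mathsf O)$ consists exactly of the maps*
$$
X\mapsto S\star\gamma(X),\qquad S\in\mathcal S(\mathsf O),\quad\gamma\in\mathcal A_S .
$$
*Each element arises from exactly two pairs, $(S,\gamma)$ and $(-S,\gamma)$.*
3. *Taking matrices gives a bijection $W^+(E_{10})/G_2(2)\to\mathcal S(\mathsf O)/\{\pm1\}$.*

**Proof:** By Propositions 1 and 2 there is $\gamma_0\in G_2$ with $\sigma(S)\gamma_0\in SL_2(\mathsf O)$. Thus
$$
\sigma(S)^{-1}\mathsf O^2=\gamma_0(\mathsf O)\oplus\gamma_0(\mathsf O).\tag{4.2}
$$
Intersecting with $\mathbb O\oplus0$ gives $\mathsf O_S=\gamma_0(\mathsf O)$. Hence $\mathcal A_S=\gamma_0G_2(2)$, which proves (1).

By (4.2), $\sigma(S)\gamma$ preserves $\mathsf O^2$ if and only if $\gamma\in\mathcal A_S$. Every element of $SL_2(\mathsf O)$ has its matrix in $\mathcal S(\mathsf O)$. So by Proposition 1 the pairs in (2) correspond bijectively to the elements of $SL_2(\mathsf O)$. Now (2) and (3) follow from Lemmas 2 and 4 and from $\sigma(-S)=-\sigma(S)$. $\square$

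The group law is also in closed form. The product of $(S,\gamma)$ and $(S',\gamma')$ is $(S'',\gamma'')$, where
$$
S''=\sigma(S)\big(\gamma S'\big),\qquad\gamma''=\sigma(S'')^{-1}\sigma(S)\,\gamma\,\sigma(S')\,\gamma' .
$$

The order $\mathsf O_S$ can differ from $\mathsf O$ even for diagonal $S$. Take a Hurwitz order $\mathsf H=\mathsf O\cap\mathbb H$ with units $i,j,k$, and let $S=\mathrm{diag}(\omega,i)$ with $\omega=\frac12(-1+i+j+k)$. The vector $\frac12(1+i)$ lies in the dual lattice of $\mathsf H$. Since $\mathsf O$ is unimodular, it equals $z_\parallel$ for some $z\in\mathsf O$. In (3.7) we then find $\zeta-z=\frac12(k-1)$, which has norm $\frac12$. So $X\mapsto S\star X$ does not preserve $\Lambda$, and $1\notin\mathcal A_S$.

### 4.2 Even Weyl groups $W^+(D_8^{++})$ and $W^+(B_8^{++})$

From now on we identify $PSL_2(\mathsf O)$ with $W^+(E_{10})$. Let $\Gamma_0(2)$ be the set of its elements whose matrix has $c\in2\mathsf O$. The Fricke involution is
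$$
\varphi(X)=FXF^\dagger=[\tfrac12x^-,-\bar z,2x^+],\qquad F=\frac1{\sqrt2}\begin{bmatrix}0&-1\\2&0\end{bmatrix}.
$$

**Theorem 2.** *The set $\Gamma_0(2)$ is a group, and*
$$
W^+(D_8^{++})\cong\Gamma_0(2),\qquad W^+(B_8^{++})\cong\Gamma_0(2)\rtimes\langle\varphi\rangle .
$$

**Proof:** Put $\beta=[0,-\theta,-2]$. Then $(\beta,\beta)=2$, $(\beta,\alpha_0)=0$, and $(\beta,\alpha_i)=(\alpha_0,\alpha_i)$ for $1\le i\le8$. So $\beta,\alpha_0,\dots,\alpha_8$ are simple roots of type $D_8^{++}$. They span
$$
\Lambda_0=\{X\in\Lambda\mid x^-\in2\mathbb Z\}=\{X\in\Lambda\mid(X,E_1)\in2\mathbb Z\}.
$$
Their reflections preserve $\Lambda$. The diagram automorphism exchanging $\alpha_0$ and $\beta$ is $f(X)=[\frac12x^-,z,2x^+]$, which does not preserve $\Lambda$. By (K), the stabilizer of $\Lambda_0$ in $W(E_{10})$ is therefore $W(D_8^{++})$. Since $\Lambda$ is unimodular, this stabilizer consists of those $w$ with $w(E_1)\equiv E_1\pmod{2\Lambda}$, as in [4].

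Let $w\in W^+(E_{10})$ have matrix $S$. By (3.2), $w(E_1)=[N(a),a\bar c,N(c)]$. If the congruence holds, then $N(a)$ is odd and $N(a)\bar c=\bar a(a\bar c)\in2\mathsf O$. Hence $c\in2\mathsf O$. Conversely, if $c\in2\mathsf O$, then $w(E_1)\equiv N(a)E_1$. Here $N(a)$ is odd, because $w(E_1)\notin2\Lambda$. This proves the first isomorphism.

By (2.3), $W(B_8^{++})=O^\uparrow(\Lambda_0)=W(D_8^{++})\rtimes\langle f\rangle$. The involution $\varphi$ is the product of the reflection $f$ and the reflection in the $E_8$ root $[0,1,0]$. So it is even and lies outside $W(D_8^{++})$, which proves the second isomorphism. $\square$

## 5 Weyl groups of ranks 8 and 9

By (3.2), an element with matrix $S$ fixes a real symmetric matrix $H$ if and only if $SHS^\dagger=H$. This equation needs no parentheses and does not involve $\gamma$. Equations of this kind suffice for all the remaining groups.

**Theorem 3.** *For $\mathfrak g=E_7,D_7,A_7,B_7,E_6,D_6,A_6,B_6$, the group $W^+(\mathfrak g^{++})$ is isomorphic to the group listed in Table 1.*

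**Proof:** Let $L\subset\Lambda$ be spanned by the matrices in the last column. Looking at the entries $x^+$ and $z$ shows that $L$ is primitive. The inner products are
$$
(P_n,P_n)=2n,\quad(K,K)=(K',K')=2,\quad(P_n,K)=n,\quad(P_n,K')=-1 .
$$

We begin with $\mathfrak g=E_7,D_7,A_7,E_6,D_6,A_6$. Then $L$ is positive definite, of determinant $2,4,8,3,4,7$ respectively. These are also the determinants of the root lattices $Q(\mathfrak g)$.

Each of the six Dynkin diagrams is a subdiagram of that of $E_8$, so $Q(\mathfrak g)$ is a primitive sublattice of $\mathsf O$. Its orthogonal complement in $\mathsf O$ has the same rank and determinant as $L$. An even positive definite lattice of rank one is determined by its determinant, and so is one of rank two and determinant 3, 4 or 7. The complement is therefore isometric to $L$. By (N1), the lattice $L^\perp\subset\Lambda$ has the discriminant form of $Q(\mathfrak g)$. The lattice $Q(\mathfrak g^{++})$ is the orthogonal sum of $Q(\mathfrak g)$ and a unimodular hyperbolic plane. Hence (N2) gives
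$$
L^\perp\cong Q(\mathfrak g^{++}).
$$

Reflections in the roots of $L^\perp$ lie in $W(E_{10})$ and fix $L$. Conversely, let $w\in W(E_{10})$ fix $L$ pointwise. By (K), its restriction to $L^\perp$ is a Weyl group element times a diagram automorphism. By (N1), this restriction acts trivially on the discriminant group, and the Weyl group does so too. The diagram of $E_7^{++}$ has no non-trivial automorphism. In the other cases the only one is induced from $\mathfrak g$, and it acts non-trivially on the discriminant group: as $-1$ for $A_6$, $A_7$ and $E_6$, and by exchanging the two spinor classes for $D_6$ and $D_7$. So the pointwise stabilizer of $L$ in $W(E_{10})$ is $W(\mathfrak g^{++})$.

Now let $\mathfrak g=B_n$ with $n=6,7$, so that $L$ is the lattice used for $D_n$. Since $(X,P_2)=2x^+-x^-$, we have $L^\perp\subset\Lambda_0$. Let $\Sigma$ be the pointwise stabilizer of $L$ in $O^\uparrow(\Lambda_0)$. Restriction embeds $\Sigma$ in $O^\uparrow(L^\perp)=W(B_n^{++})$. The group $\Sigma$ contains the index two subgroup $W(D_n^{++})$, whose elements preserve $\Lambda$. It suffices to find one element of $\Sigma$ that does not preserve $\Lambda$.

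Choose a unit $\varepsilon\in\mathsf O$ with $(\varepsilon,1)=1$, and put $Y=[\frac12,\varepsilon,1]$. Then
$$
(Y,Y)=1,\qquad(Y,P_2)=(Y,K)=0,\qquad(Y,\Lambda_0)\subset\mathbb Z,\qquad2Y\in\Lambda_0 .
$$
So the reflection in $Y$ lies in $\Sigma$. It sends $E_2$ to $E_2+Y\notin\Lambda$. Hence $\Sigma\cong W(B_n^{++})$.

In every case the theorem follows by passing to elements of determinant one and using (3.2). $\square$

For example, $W^+(E_7^{++})$, $W^+(D_7^{++})$ and $W^+(A_7^{++})$ consist of the pairs $(\pm S,\gamma)$ of Theorem 1 with
$$
N(a)-nN(b)=1,\qquad a\bar c=n\,b\bar d,\qquad nN(d)-N(c)=n,
$$
for $n=1,2,4$ respectively.

## 6 Obstructions to a simpler formula

### 6.1 An obstruction at the prime 7

Over $\mathbb R$, $\mathbb C$ and the quaternions, the Lorentz transformation $X\mapsto SXS^\dagger$ is polynomial in $S$. For special octonionic matrices the same expression still makes sense [15]. We show that for general octonionic matrices there is not even a continuous substitute. The idea of using homotopy theory to obstruct such constructions with octonions appears in work of Gille [10], see also [2].

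**Theorem 4.** *There is no continuous map $R$ from $\mathcal S(\mathbb O)$ to the isometry group of $H_2(\mathbb O)$ such that $R(S)E_1=SE_1S^\dagger$ for all $S$.*

**Proof:** Let $\mathbb S^{15}$ be the unit sphere in $\mathbb O^2$, and let $\mathbb S^8=\{X\mid\det X=0,\ \mathrm{tr}\,X=1\}$. The map $h(u)=uu^\dagger$ is the Hopf fibration $\mathbb S^{15}\to\mathbb S^8$, of Hopf invariant $\pm1$. Following [11], we consider
$$
M=\{(u,v)\in\mathbb S^{15}\times\mathbb S^{15}\mid h(v)=\mathbb 1-h(u)\}\subset\mathcal S(\mathbb O).
$$
The projection $\pi(u,v)=u$ is a pull-back of $h$, so it is a bundle with fibre $\mathbb S^7$. We have $\pi_{14}(\mathbb S^7)\cong\mathbb Z/120$ by [17]. The exact homotopy sequence therefore gives a map $m:\mathbb S^{15}\to M$ such that $\pi m$ has degree 120. Then $\phi=h\pi m$ has Hopf invariant $\pm120$.

Suppose that $R$ exists. For $\xi\in\mathbb S^{15}$, the isometry $R(m(\xi))$ sends $E_1$ to $\phi(\xi)$. It induces an isomorphism
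$$
E_1^\perp/\mathbb RE_1\longrightarrow\phi(\xi)^\perp/\mathbb R\phi(\xi)\cong T_{\phi(\xi)}\mathbb S^8
$$
that depends continuously on $\xi$. So $\phi^*T\mathbb S^8$ is trivial. Hence $T\mathbb S^8$ extends to an oriented vector bundle $V$ of rank 8 on the mapping cone $Z=\mathbb S^8\cup_\phi e^{16}$.

The reduced integral cohomology of $Z$ is free on classes $x$ and $y$ of degrees 8 and 16, with $x^2=\pm120y$. The Pontryagin classes $p_1$ and $p_3$ of $V$ vanish for degree reasons. Restriction to $\mathbb S^8$ shows that $p_2=0$, because $T\mathbb S^8$ is stably trivial, and that the Euler class is $e=\pm2x$. Therefore
$$
p_4=e^2=\pm480\,y .
$$

We now apply the Steenrod power $\mathcal P^1$ modulo 7. By the splitting principle, the $p_k$ are the elementary symmetric functions of $t_1^2,\dots,t_4^2$, where $\deg t_i=2$ and $\mathcal P^1t_i=t_i^7$. Newton's identity gives
$$
\mathcal P^1p_1=2\sum_it_i^8=2\big(p_1^4-4p_1^2p_2+4p_1p_3+2p_2^2-4p_4\big).
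$$
For $V$ this says that $8\cdot480\,y=0$ in $H^{16}(Z;\mathbb F_7)$. This is a contradiction, since 7 does not divide $3840$. $\square$

### 6.2 Consequences for $W^+(E_{10})$

We use two facts from [3, §2.8]. A semialgebraic set has the same dimension as its Zariski closure, and semialgebraic maps do not raise dimension.

**Corollary 1.** *Let $R_1,\dots,R_r$ be semialgebraic maps from $\mathcal S(\mathbb O)$ to the linear endomorphisms of $H_2(\mathbb O)$, with $R_j(S)E_1=SE_1S^\dagger$. Let $\mathcal A\subset G_2$. Suppose that every element of $W^+(E_{10})$ has the form $X\mapsto R_j(S)\gamma(X)$ for some $j$, some $S\in\mathcal S(\mathbb O)$ and some $\gamma\in\mathcal A$. Then $\mathcal A$ is Zariski dense in $G_2$, and at least one $R_j$ is not polynomial.*

**Proof:** The group $W^+(E_{10})$ contains the maps (3.3) for all $y\in\mathsf O$, and these are polynomial in $y$. Its Zariski closure is therefore a group that contains them for all $y\in\mathbb O$. So it contains $SO^\uparrow(9,1)$, which has dimension 45.

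Let $U_j\subset\mathcal S(\mathbb O)$ be the set on which $R_j(S)$ is an isometry, and let $\overline{\mathcal A}$ be the Zariski closure of $\mathcal A$. The hypothesis gives
$$
\max_j\dim U_j+\dim\overline{\mathcal A}\ge45 .
$$
Now $\mathcal S(\mathbb O)$ and $G_2$ are connected real analytic manifolds of dimensions 31 and 14. Hence $\overline{\mathcal A}=G_2$, and some $U_j$ has an interior point. If this $R_j$ were polynomial, the equations stating that $R_j(S)$ is an isometry would hold on all of $\mathcal S(\mathbb O)$. This contradicts Theorem 4. $\square$

The map $S\mapsto\rho(\sigma(S))$ is semialgebraic. So the union of the cosets $\mathcal A_S$ is Zariski dense in $G_2$, and infinitely many different orders $\mathsf O_S$ occur in Theorem 1. No other semialgebraic formula for the action would allow $\gamma$ to stay in the fixed group $G_2(2)$.

Finally, there are only finitely many ways to place parentheses inside the entries of $SXS^\dagger$. After taking the Hermitian part, each of them is a polynomial map $R_j$ that agrees with $SXS^\dagger$ for real $X$. Evaluating at $X=\mathbb 1$ shows that it can be an isometry only if $\Delta(S)=1$. By Corollary 1, the expression $S\gamma(X)S^\dagger$ cannot produce all of $W^+(E_{10})$. This remains true if the parentheses are chosen anew for each element, $S$ is any octonionic matrix, and $\gamma$ is any element of $G_2$.
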